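\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lev}{lev}

\title{\bfseries A Uniform 4-Approximation for Generalized-Mean Welfare\\ Under Identical Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents who share a subadditive valuation, accessed through demand queries. Barman and Sundaram showed how to compute one allocation whose $p$-mean welfare is within a factor of $40$ of optimal for every $p\le 1$. We lower this factor to $4$, using a randomized algorithm that is always correct and runs in expected polynomial time. The guarantee holds for the total value of the $t$ worst-off agents, for every $t$, and the constant $4$ is the best possible relative to the configuration linear program.

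We also show that the factor of $2$, which is achievable for social welfare alone, cannot be achieved uniformly. Exponentially many demand queries are needed to beat the factor $3$ for egalitarian welfare, or the factor $e^{2/e}>2.08$ for Nash social welfare.
\end{abstract}

\section{Introduction}

A planner who divides indivisible goods has to decide how to weigh efficiency against fairness. The generalized means express this decision through one parameter. The $p$-mean of the agents' values is their average when $p=1$, their Nash social welfare when $p=0$, and their egalitarian welfare when $p=-\infty$. An allocation that is nearly optimal for all $p\le1$ relieves the planner of choosing $p$.

Barman and Sundaram~\cite{BS20} proved that such an allocation can be computed when the agents have the same subadditive valuation and a demand oracle is available. Their approximation factor is $40$. To our knowledge it has not been improved, even for the egalitarian objective alone; it is the bound quoted for that problem in the recent work of Chen et al.~\cite{CFH26}. For $p=1$, on the other hand, Feige~\cite{Fei09} achieves the factor $2$. It is natural to ask how close a uniform guarantee can come to $2$. This paper shows that the best uniform factor lies between $3$ and $4$.

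\medskip\noindent
{\bf Our Results:} We give an algorithm that finds, in expected polynomial time, a single allocation that $4$-approximates the optimal $p$-mean welfare for all $p\in[-\infty,1]$ (Theorem~\ref{thm:main}). More strongly, for every $t$, its $t$ least valuable bundles are together worth at least a quarter of the $t$ least valuable bundles of any other allocation. The allocation can also be made envy-free up to one good. Without limits on computation, the factor improves to $3$ (Proposition~\ref{prop:exist}).

Two negative results accompany the algorithm. First, the constant $4$ is tight for the linear program that we round (Proposition~\ref{prop:gap}). Second, every algorithm that achieves a constant factor below $3$ for egalitarian welfare, or for sufficiently negative $p$, makes $2^{\Omega(\sqrt m)}$ queries on instances with $m$ goods. The same holds for constant factors below $e^{2/e}$ for Nash social welfare (Theorem~\ref{thm:lower}). We do not close the gap between $3$ and $4$.

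\medskip\noindent
{\bf Related Work:} For nonidentical subadditive valuations and $n$ agents, $p$-mean welfare has an $O(n)$-approximation with value queries~\cite{BBKS20,CGM21}. With demand queries, Nash social welfare has a large constant-factor approximation~\cite{DLRV24} and egalitarian welfare has an $O(\sqrt n)$-approximation~\cite{CFH26}. The best query lower bound for Nash social welfare that we know of is $2$; it follows from~\cite{EFN19}, as explained in~\cite{CFH26}.

Under identical valuations, the optimal egalitarian welfare is the maximin share. For nonidentical subadditive valuations, Feige and Fine~\cite{FF26} and Neogi, Pashkovich, and Swamy~\cite{NPS26} recently proved that $1/8$ and $1/9$ of this share, respectively, can be guaranteed to all agents. The polynomial-time guarantee in~\cite{NPS26} is $1/271$. For the smaller class of identical submodular valuations, Boehmer~\cite{Boe26} approximates egalitarian welfare within $5/2$.

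Our proof uses several earlier ideas. From~\cite{BS20} we take the outline of assigning valuable goods as singletons and cutting valuable bundles into pieces. Comparing sums of smallest values is the approximate majorization of Goel and Meyerson~\cite{GM06}. Our rounding with two choices is a form of Feige's guiding-graph rounding~\cite{Fei09}; see~\cite{SS25,MNP26} for other variants. We view it as cuckoo hashing~\cite{PR04}, add requests with three and four choices, and analyze it by Luby's decoding process for LT codes~\cite{Lub02}. Finally,~\cite{FF26,NPS26} exploit the following dichotomy: either valuable sets have a large fractional packing, or dual prices make the valuation behave somewhat like an additive one. Section~\ref{sec:pricing} develops a version of this dichotomy with several levels, and applies it to the goods that the rounding leaves unused.

\section{Notation and Preliminaries}

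An instance $\langle[m],[n],v\rangle$ has $m$ goods, $n$ agents, and a common valuation $v:2^{[m]}\to\mathbb{R}_+$. We assume that $v(\emptyset)=0$, that $v$ is monotone, and that $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. We write $v(g)$ for $v(\{g\})$. Values are rational, and running times are polynomial in $n$, $m$, and the encoding length of the values.

An \emph{allocation} $\A=(A_1,\dots,A_n)$ is a partition of $[m]$ into $n$ possibly empty bundles. Its \emph{$p$-mean welfare} is
\[
\M_p(\A)=\Big(\frac1n\sum_{i=1}^n v(A_i)^p\Big)^{1/p}.
\]
The cases $p=0$ and $p=-\infty$, and zero values when $p<0$, are defined by limits. For $t\in[n]$, let $\Lo_t(\A)$ be the sum of the $t$ smallest among $v(A_1),\dots,v(A_n)$.

A \emph{value query} returns $v(S)$ for a given $S$. A \emph{demand query} specifies prices $(\pi_g)_g$ and returns a set maximizing $v(S)-\pi(S)$, where $\pi(S)=\sum_{g\in S}\pi_g$. Demand queries can simulate value queries, so we use both.

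Given a threshold $\tau>0$, a set is \emph{rich} if its value is at least $\tau$, and \emph{poor} otherwise. A \emph{rich family} is a collection of pairwise disjoint rich sets. A \emph{fractional packing} of $G\subseteq[m]$ assigns weights $x_S\ge0$ to the nonempty sets $S\subseteq G$ so that $\sum_{S\ni g}x_S\le1$ for all $g\in G$. Our benchmark is
\[
\Lambda_\tau(G)=\max\Big\{\sum_S x_S\,\big(v(S)-2\tau\big)\ :\ x\text{ is a fractional packing of }G\Big\}.
\]
The dual constraints $\pi(S)\ge v(S)-2\tau$ are separated by a demand query with prohibitive prices outside $G$. Hence an optimal $x$ supported on at most $m$ sets can be computed in polynomial time~\cite{GLS88}.

We also use the ellipsoid method in the following form~\cite{GLS88}. Given an implicit system of linear inequalities, each of polynomial encoding length, the method proposes polynomially many points in polynomial time. If each proposed point is answered by an inequality of the system that it violates, then the inequalities given as answers have no common solution.

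\section{Maximizing $p$-Mean Welfare}

Our algorithm, \textsc{Alg}, searches for a threshold at which it can just find $n$ disjoint rich sets. Most of the work is done by a subroutine, \textsc{Pack}, which is described in Section~\ref{sec:pack}.

\begin{algorithm}[ht]
\caption{\textsc{Alg}}
\textbf{Input:} An instance $\langle[m],[n],v\rangle$ with a demand oracle.\quad
\textbf{Output:} An allocation $\A$.
\begin{algorithmic}[1]
\STATE Add worthless goods if $m<n$, and order the goods so that $v(g_1)\ge\dots\ge v(g_m)$.
\STATE If $v(g_n)=0$, give $g_i$ to agent $i$ for all $i\in[n]$, assign the other goods arbitrarily, and stop.\label{step:zero}
\STATE Run \textsc{Pack} at the thresholds $v(g_n)(1+\frac1{4n})^j$, for $j=0,1,\dots$, until it returns fewer than $n$ sets. Let $\sigma$ be the last threshold and $\tau$ the one before it.
\STATE Let $h$ be the number of goods of value at least $\sigma$. From the family returned at $\tau$, give the agents $\{g_1\},\dots,\{g_h\}$ and any $n-h$ other members, one set each.
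\STATE Assign the remaining goods arbitrarily.\label{step:rest}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main Result]\label{thm:main}
For every instance with an identical subadditive valuation and a demand oracle, \textsc{Alg} runs in expected polynomial time and always returns an allocation $\A$ such that
\[
\Lo_t(\A)\ge\tfrac14\,\Lo_t(\B)\qquad\text{for all allocations $\B$ and all }t\in[n].
\]
Consequently, $\M_p(\A)\ge\frac14\max_\B\M_p(\B)$ for all $p\in[-\infty,1]$.
\end{theorem}

The theorem is derived in Section~\ref{sec:main} from the following guarantee, which is proved in Sections~\ref{sec:hash}--\ref{sec:pack}.

\begin{lemma}\label{lem:pack}
Let $\tau>0$ and $H=\{g:v(g)\ge\tau\}$. In expected polynomial time, \textsc{Pack} returns a rich family that contains $\{g\}$ for every $g\in H$ and has size at least
\[
|H|+\frac{\Lambda_\tau([m]\setminus H)}{2\tau}-\frac14 .
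\]
\end{lemma}

The second assertion of Theorem~\ref{thm:main} follows from the first by a standard argument.

\begin{proposition}\label{prop:lorenz}
If $\alpha\,\Lo_t(\A)\ge\Lo_t(\B)$ for all $t\in[n]$, then $\alpha\,\M_p(\A)\ge\M_p(\B)$ for all $p\in[-\infty,1]$.
\end{proposition}
\begin{proof}
Let $a=(\alpha v(A_i))_i$ and $b=(v(B_i))_i$. Cap the entries of $a$ at a common value so that the resulting vector $c$ has the same sum as $b$. As long as the $t$ smallest entries are uncapped, $\Lo_t(c)\ge\Lo_t(b)$. From there to $t=n$, the sequence $\Lo_t(c)$ is linear and $\Lo_t(b)$ is convex, so the inequality holds for all $t$. Thus $b$ majorizes $c$, and $c$ is a convex combination of permutations of $b$~\cite{MOA11}. The $p$-mean is symmetric, concave, nondecreasing, and homogeneous. Hence $\M_p(\B)\le\M_p(c)\le\M_p(a)=\alpha\,\M_p(\A)$.
\end{proof}

\section{Hashing Lemma}\label{sec:hash}

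In this section and the next, we scale $v$ so that $\tau=1$, and we work inside a set of goods $G$ in which \emph{every subset of at most two goods is poor}.

The \emph{level} of a set is $\lev(S)=\lfloor v(S)\rfloor+1$. By subadditivity, deleting a poor subset lowers the level by at most one. For $r\in\{2,3,4\}$ define
\begin{equation}\label{eq:N}
N_r(k)=\min\big\{N\in\mathbb{Z}_{\ge0}:N+\lceil N/2\rceil+r\ge k\big\}\ \ge\ \frac{2(k-r)-1}{3},
\end{equation}
and write $N_r(S)$ for $N_r(\lev(S))$.

To \emph{split} a set, scan its goods in any order and collect them in a pile. Whenever the pile becomes rich, output it and begin a new one.

\begin{claim}\label{cl:split}
If $S\subseteq G$ is partitioned into $r$ parts in any way, then splitting the parts outputs at least $N_r(S)$ rich sets in total. In particular, $N_r(S)\le|S|$.
\end{claim}
\begin{proof}
Suppose that $N$ sets are output. Each is a poor set together with one last good, and each part leaves a poor remainder. The $N$ last goods can be grouped into $\lceil N/2\rceil$ sets of at most two goods, which are also poor. So $v(S)<N+\lceil N/2\rceil+r$.
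\end{proof}

Claim~\ref{cl:split} holds for every partition, so each good can be placed separately. We will take many copies of $G$, let each set ask for $r$ random copies, and use a matching to decide in which copy it receives each of its goods.

Call nonnegative numbers $(a_2,a_3,a_4)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
2a_2+6a_3u+12a_4u^2\le\frac1{1-u}\qquad\text{for all }u\in[0,1).
\end{equation}
Taking $u=1/2$ shows that $a_2+a_3+a_4\le1$.

\begin{claim}\label{cl:match}
Let $(a_2,a_3,a_4)$ be admissible. For each $r\in\{2,3,4\}$, suppose that at most $a_rK$ requests each choose a uniformly random $r$-subset of $[K]$, all independently. A maximum matching of requests to their chosen elements leaves $O(K^{3/4})$ requests unmatched in expectation. The implied constant is absolute.
\end{claim}
\begin{proof}
We build a matching by processing the elements of $[K]$, one per step, while keeping a queue of unprocessed elements. Each step removes an element from the queue and processes it. If the queue is empty, the step processes the smallest unprocessed element instead.

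A request is \emph{released} when exactly one of its elements remains unprocessed. If that element is not in the queue, it is matched to the request and joins the queue. Otherwise the request is \emph{lost}. Requests released in the same step are handled one at a time. Every request is released, and no element is matched twice.

Reveal the choices only as the process needs them. Given the history, the unrevealed elements of each request form a uniformly random subset of the unprocessed elements, independently across requests. Hence the release times are independent and are distributed as they would be under a fixed processing order. With $u=t/K$, a request with $r$ choices is released at step $t$ with probability
\[
\binom{t-1}{r-2}(K-t)\Big/\binom Kr=\frac{r(r-1)u^{r-2}(1-u)+O(1/K)}{K}.
\]
By~\eqref{eq:adm}, each step releases at most $1+O(1/K)$ requests in expectation.

Let $X_t$ count the releases in the first $t$ steps. By Hoeffding's inequality, $|X_t-\E X_t|\le K^{2/3}$ for all $t$, except with probability at most $2Ke^{-2K^{1/3}}$. Let $s<t$ be the last step after which the queue was empty, possibly $s=0$. During step $t$ the queue has at most $X_t-X_s-(t-s-1)$ elements. So, for large $K$ and outside the exceptional event, its size never exceeds $3K^{2/3}$.

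A request that is released at step $t$ and meets a queue of at most this size is lost with conditional probability at most $3K^{2/3}/(K-t)$. The expected number of lost requests is therefore at most $\sum_{t<K}6K^{2/3}/(K-t)+o(1)=O(K^{2/3}\log K)$.
\end{proof}

\begin{lemma}[Hashing]\label{lem:hash}
Let $z_{S,r}\ge0$, for $S\subseteq G$ and $r\in\{2,3,4\}$, be weights of which at most $3m$ are nonzero. Suppose that for every good $g$ the loads $a_r(g)=\sum_{S\ni g}z_{S,r}$ are admissible. In expected polynomial time one can find $K=O(m^4)$ rich families in $G$ whose average size is at least
\[
\sum_{S,r}z_{S,r}N_r(S)-\frac18,
\]
and such that each good $g$ is used in at most $K\sum_ra_r(g)$ of them.
\end{lemma}
\begin{proof}
Take $K$ copies of $G$. For each pair $(S,r)$, create $\lfloor Kz_{S,r}\rfloor$ requests labeled $S$, each choosing $r$ distinct copies at random. For each good $g$, compute a maximum matching between the requests whose labels contain $g$ and their chosen copies. Let $U$ be the number of unmatched requests, summed over all goods. Claim~\ref{cl:match} gives $\E U=O(mK^{3/4})$. For $K$ a large enough constant multiple of $m^4$, we have $\E U\le K/32$ and $3m^2\le K/16$. Resample until $U\le K/16$; each attempt succeeds with probability at least $1/2$.

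For each request, partition its label among its $r$ copies. A good goes to the copy given by that good's matching, or to an arbitrary one of the $r$ copies if the request is unmatched for that good. Split all the parts, and discard every output set that contains a good for which its request was unmatched. At most $U$ sets are discarded.

The surviving sets in one copy are disjoint, since each good of that copy is matched to at most one request. By Claim~\ref{cl:split}, the total number of surviving sets is at least $K\sum z_{S,r}N_r(S)-3m^2-U$. Finally, a good is used at most once for each request whose label contains it.
\end{proof}

\section{Pricing Lemma}\label{sec:pricing}

Lemma~\ref{lem:pack} calls for $(k-2)/2$ rich sets per unit of weight on sets of level $k$. Hashing a fractional packing at half its weight, with two choices, meets this target at level $3$ but falls short at higher levels. However, it uses each good in at most half of the copies. We have two ways to use the other half.

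The first is to add requests with three or four choices. In Section~\ref{sec:pack}, these will earn $b(k)$ further rich sets per unit of weight at level $k$, where
\begin{equation}\label{eq:b}
b(3)=0,\qquad b(4)=\tfrac16,\qquad b(k)=\tfrac18N_3(k)+\tfrac3{16}N_4(k)\quad(k\ge5).
\end{equation}
The second is to collect rich sets greedily from the unused goods, guided by prices. The next lemma shows that a mixture of the two gains covers the shortfall, unless some set is too cheap.

\begin{lemma}[Pricing]\label{lem:price}
Let $x$ be a fractional packing of $G$ supported on at most $m$ sets, all of level at least $3$. Let $\F_1,\dots,\F_K$ be rich families in $G$ such that each good is used in at most $K/2$ of them. Let $(\pi_g)_{g\in G}$ be positive integer multiples of $\frac1{8m}$ with $\pi(G)\le m+1$. In polynomial time one can find either
\begin{enumerate}
\item[(a)] a set $T\subseteq G$ with $\pi(T)<N_2(T)$, or
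\item[(b)] rich families $\F'_w\supseteq\F_w$ in $G$, for $w\in[K]$, such that $\Delta=\frac1K\sum_w|\F'_w\setminus\F_w|$ satisfies
\begin{equation}\label{eq:price}
\frac{\pi(G)}2+\frac23\,\Delta+\frac13\sum_Sx_S\,b(\lev(S))\ \ge\ \sum_Sx_S\,\frac{\lev(S)-2}2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For each $S$ in the support of $x$ and each $i$ with $3\le i\le\lev(S)$, we maintain a subset $T_{S,i}\subseteq S$ of level at least $i$. Initially $T_{S,i}=S$. For $i\ge4$, the \emph{gap} of the pair $(S,i)$ is
\[
\theta_{S,i}=\pi(T_{S,i})-\pi(T_{S,i-1}).
\]
Run the following steps. A restart returns to Step 1 and keeps the current sets $T_{S,i}$.
\begin{enumerate}
\item If some $\theta_{S,i}\le0$, replace $T_{S,i-1}$ by $T_{S,i}$ with one good deleted, and restart.
\item If some $\pi(T_{S,i})<N_2(i)$, return $T_{S,i}$ as outcome (a).
\item Set $\F'_w=\F_w$ for all $w$. Process the pairs $(S,i)$ with $i\ge4$ in nondecreasing order of gap. To process a pair, do the following for each $w$, as long as the goods of $T_{S,i}$ unused by $\F'_w$ have total price greater than $\theta_{S,i}$.

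List these goods in nonincreasing order of price, and let $W$ be the shortest prefix with $\pi(W)>\theta_{S,i}$. If $W$ is rich, add it to $\F'_w$. If $W$ is poor, replace $T_{S,i-1}$ by $T_{S,i}\setminus W$ and restart.
\item Return the families $\F'_w$.
\end{enumerate}

Each replacement deletes a poor set from a set of level at least $i$, so the new $T_{S,i-1}$ has level at least $i-1$. It also lowers $\pi(T_{S,i-1})$ by at least $\frac1{8m}$. We maintain at most $m^2$ sets, each of price at most $m+1$, so there are $O(m^4)$ restarts. It remains to prove~\eqref{eq:price} when Step 4 is reached.

Consider a set $W$ added at gap $\theta$ in the final pass. Being rich, it has at least three goods. The goods before the last one cost at most $\theta$ in total, so the last one costs at most $\theta/2$. Thus $\pi(W)\le\frac32\theta$. Charge $\frac{2\pi_g}{3\theta}$ to each $g\in W$; these charges sum to at most one. Let $\omega_g$ be the charge to $g$ averaged over the $K$ families. Then $\omega(G)\le\Delta$.

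Since $x$ is a fractional packing, $\sum_Sx_S\pi(S)\le\pi(G)$ and $\sum_Sx_S\omega(S)\le\omega(G)$. It therefore suffices to show that each $S$ in the support, of level $k$, satisfies
\begin{equation}\label{eq:perset}
\frac{\pi(S)}2+\frac23\,\omega(S)+\frac{b(k)}3\ge\frac{k-2}2 .
\end{equation}
Fix $S$ and drop it from the subscripts. Note that $T_k=S$. Step 2 ensures that $\pi(T_3)\ge N_2(3)=1$, which settles the case $k=3$.

Let $k\ge4$, and define $s_j=\min\{\theta_j,\dots,\theta_k\}$ for $4\le j\le k$. Then $0<s_4\le\dots\le s_k=\theta_k$, and
\begin{equation}\label{eq:chain}
\pi(T_j)\ge1+s_4+\dots+s_j,\qquad \pi(S)=\pi(T_{k-1})+s_k\ge N_2(k-1)+s_k .
\end{equation}

Let $c(s)$ be the total price of the goods of $S$ that were taken at gaps at most $s$, for any pair, averaged over the families. At the start of Step 3, the unused goods of $T_i$ have average price at least $\pi(T_i)/2$. Once $(S,i)$ has been processed, they have price at most $\theta_i$ in every family. Hence $c(\theta_i)\ge\pi(T_i)/2-\theta_i$. For a given $j$, choose $i\ge j$ with $\theta_i=s_j$. Since $\pi(T_i)\ge\pi(T_j)$, we obtain
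\[
c(s_j)\ \ge\ c_j:=\frac{1+s_4+\dots+s_j}2-s_j .
\]

Set $s_3=\frac12$, $c_3=0$, and $1/s_{k+1}=0$. Then $c_j-c_{j-1}=s_{j-1}-s_j/2$ for $4\le j\le k$. For any $\theta>0$, the sum of the nonnegative terms $1/s_j-1/s_{j+1}$, over those $j\in\{4,\dots,k\}$ with $s_j\ge\theta$, is at most $1/\theta$. Using this, and then summing by parts,
\begin{equation}\label{eq:omega}
\omega(S)\ \ge\ \frac23\sum_{j=4}^kc(s_j)\Big(\frac1{s_j}-\frac1{s_{j+1}}\Big)
\ \ge\ \frac23\sum_{j=4}^k\frac{c_j-c_{j-1}}{s_j}
\ =\ \frac23\sum_{j=4}^k\Big(\frac{s_{j-1}}{s_j}-\frac12\Big).
\end{equation}
Now~\eqref{eq:perset} follows from~\eqref{eq:chain},~\eqref{eq:omega}, and the numeric inequality of Appendix~\ref{app:num}, applied with $P=\pi(S)$.
\end{proof}

\section{Approximation Guarantee for \textsc{Pack}}\label{sec:pack}

We now combine the two lemmas, again with $\tau=1$. The subroutine keeps two fractional packings. The first, $x$, is optimal for $\Lambda_1(G)$ and stays fixed. The second, $y$, is hashed with two choices, and is improved using the cheap sets found by the Pricing Lemma. For a number $Y\ge0$, consider the system
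\begin{equation}\label{eq:system}
\pi\ge0,\qquad \pi(G)\le Y+\tfrac18,\qquad \pi(T)\ge N_2(T)\quad\text{for all }T\subseteq G .
\end{equation}

\begin{algorithm}[ht]
\caption{\textsc{Pack}}
\textbf{Input:} A valuation $v$, scaled so that $\tau=1$.\quad
\textbf{Output:} A rich family.
\begin{algorithmic}[1]
\STATE Put all rich singletons in $\F_0$, and let $G$ be the set of the other goods.
\STATE While $G$ contains a rich pair, move that pair from $G$ to $\F_0$. If $G$ ends up empty, return $\F_0$.
\STATE Compute an optimal $x$ for $\Lambda_1(G)$, supported on at most $m$ sets of value above $2$. Set $y=0$ and $Y=0$.
\LOOP
\STATE Apply Lemma~\ref{lem:hash} to the weights $z_{T,2}=y_T/2$, obtaining $\F_1,\dots,\F_K$.\label{step:h1}
\STATE Apply Lemma~\ref{lem:hash} to the same weights together with $z_{S,3}=x_S/6$ for $\lev(S)=4$, and $z_{S,3}=x_S/8$, $z_{S,4}=3x_S/16$ for $\lev(S)\ge5$. This gives $\mathcal{E}_1,\dots,\mathcal{E}_K$.\label{step:h2}
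\STATE Run the ellipsoid method on~\eqref{eq:system}. If a proposed point violates one of the first two conditions, answer with that inequality. Otherwise, round its coordinates up to positive multiples of $\frac1{8m}$ and apply Lemma~\ref{lem:price} to $x$ and $\F_1,\dots,\F_K$. On outcome (a), answer with the inequality for $T$. On outcome (b), \textbf{return} the union of $\F_0$ and a largest family among all the $\F'_w$ and $\mathcal{E}_w$.
\STATE Let $y$ be a basic fractional packing that maximizes $\sum_Ty_TN_2(T)$, using only the sets $T$ found in this run. Set $Y\leftarrow Y+\frac18$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
We first check admissibility. In Steps~\ref{step:h1} and~\ref{step:h2}, the loads of every good satisfy $2a_2\le1$ and
\[
6a_3+12a_4u\ \le\ \max\Big\{1,\frac{3+9u}4\Big\}\ \le\ \frac1{1-u},
\]
because $4-(3+9u)(1-u)=(1-3u)^2$. As $1+\frac u{1-u}=\frac1{1-u}$, condition~\eqref{eq:adm} holds. Also, each good is used in at most half of the families from Step~\ref{step:h1}.

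Next, the loop maintains $\sum_Ty_TN_2(T)\ge Y$. A set that is too cheap at the rounded prices is too cheap at the proposed prices, so all answers given to the ellipsoid method are valid. If a run ends without outcome (b), then every $\pi\ge0$ that satisfies the inequalities of the sets found has $\pi(G)>Y+\frac18$. By duality, the new $y$ has objective value greater than $Y+\frac18$.

Since $N_2(T)\le|T|$, this invariant gives $Y\le m$. Hence the loop runs at most $8m+1$ times, and the expected running time is polynomial. The rounded prices satisfy $\pi(G)\le Y+\frac14\le m+1$, as Lemma~\ref{lem:price} requires.

Consider the moment at which outcome (b) occurs. By Lemma~\ref{lem:hash} and~\eqref{eq:b}, the average sizes of the families $\F'_w$ and of the families $\mathcal{E}_w$ are at least
\[
\frac Y2-\frac18+\Delta\qquad\text{and}\qquad\frac Y2-\frac18+\sum_Sx_S\,b(\lev(S)),
\]
respectively. Average these bounds with weights $\frac23$ and $\frac13$, and use $Y\ge\pi(G)-\frac14$ and~\eqref{eq:price}. The largest family has size at least
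\[
\sum_Sx_S\,\frac{\lev(S)-2}2-\frac14\ \ge\ \frac{\Lambda_1(G)}2-\frac14 .
\]

Finally, suppose that $j$ pairs were removed. Every $S\subseteq[m]\setminus H$ satisfies $v(S)\le v(S\cap G)+|S\setminus G|$. Restricting the sets of a fractional packing to $G$ therefore shows that $\Lambda_1([m]\setminus H)\le\Lambda_1(G)+2j$. Since $|\F_0|=|H|+j$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix an allocation $\B$. For every $t\in[n]$, at least $t$ of its bundles avoid the goods $g_1,\dots,g_{n-t}$. If \textsc{Alg} stops in Step~\ref{step:zero}, this gives $\Lo_t(\B)\le\sum_{i>n-t}v(g_i)=\Lo_t(\A)$.

Assume now that $v(g_n)>0$. At the threshold $v(g_n)$, \textsc{Pack} returns at least $n$ singletons. At a threshold above $m\,v(g_n)$, every rich set contains one of $g_1,\dots,g_{n-1}$, so it returns fewer than $n$ sets. Thus $\tau$ and $\sigma=(1+\frac1{4n})\tau$ are well defined, and they are found after $O(n\log(2m))$ calls.

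Let $H=\{g_1,\dots,g_h\}$ be the set of goods of value at least $\sigma$, and let $d=n-h$. At the threshold $\sigma$, at most $n-1$ sets were returned. By Lemma~\ref{lem:pack}, $d\ge1$ and $\Lambda_\sigma([m]\setminus H)\le2\sigma(d-\frac34)$. Disjoint sets form a fractional packing, so any disjoint $X_1,\dots,X_t\subseteq[m]\setminus H$ satisfy
\begin{equation}\label{eq:cert}
\sum_{i=1}^tv(X_i)\ \le\ 2\sigma t+2\sigma\big(d-\tfrac34\big)\ =\ \sigma\big(4d-\tfrac32\big)+2\sigma(t-d)\ \le\ 4\tau d+2\sigma(t-d).
\end{equation}

\noindent\textbf{Case 1:} $t\ge d$. Take $t$ bundles of $\B$ that avoid $g_1,\dots,g_{n-t}$. They can meet $H$ only in the $t-d$ goods $g_{n-t+1},\dots,g_h$, each of value at least $\sigma$. By subadditivity and~\eqref{eq:cert},
\[
\Lo_t(\B)\ \le\ 4\tau d+2\sigma(t-d)+\sum_{i=n-t+1}^hv(g_i)\ \le\ 4\tau d+3\sum_{i=n-t+1}^hv(g_i).
\]
In $\A$, there are $h$ agents with values at least $v(g_1),\dots,v(g_h)$, and the other $d$ agents have values at least $\tau$. Hence $\Lo_t(\A)\ge\tau d+\sum_{i=n-t+1}^hv(g_i)\ge\frac14\Lo_t(\B)$.

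\medskip\noindent\textbf{Case 2:} $t<d$. Case 1 gives $\Lo_d(\B)\le4\tau d$. Therefore $\Lo_t(\B)\le\frac td\,\Lo_d(\B)\le4\tau t\le4\,\Lo_t(\A)$.

\medskip
Proposition~\ref{prop:lorenz} now completes the proof.\qed

\medskip
The output can also be made envy-free up to one good. Before Step~\ref{step:rest}, shrink each bundle to an inclusion-minimal set of value at least $\tau$. This preserves the lower bounds used above, and no agent envies a bundle once a good is deleted from it. Then give the remaining goods, one at a time, to an agent whose current value is lowest. Deleting the last good that an agent received removes any envy toward that agent.

The same analysis gives a better constant when computation is not limited.

\begin{proposition}\label{prop:exist}
Every instance with an identical subadditive valuation has an allocation $\A$ with $\Lo_t(\A)\ge\frac13\Lo_t(\B)$ for all $\B$ and $t$. It $3$-approximates the optimal $p$-mean welfare for all $p\in[-\infty,1]$.
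\end{proposition}
\begin{proof}
In \textsc{Alg}, replace the output of \textsc{Pack} by a largest rich family that contains all rich singletons. Split the sets $X_1,\dots,X_t$ at the threshold $\sigma$. This outputs at most $d-1$ sets. Each has value below $2\sigma$, and each of the $t$ remainders has value below $\sigma$. So~\eqref{eq:cert} is replaced by
\[
\sum_{i=1}^tv(X_i)\le\sigma(t+2d-2)\le3\tau d+\sigma(t-d),
\]
and the two cases give the factor $3$.
\end{proof}

\section{Conclusion and Future Work}

For identical subadditive valuations, the best uniform approximation factor attainable with polynomially many demand queries is at least $3$ and at most $4$. Its exact value remains open, also for egalitarian welfare alone. By Proposition~\ref{prop:gap}, a factor below $4$ requires a better upper bound on the optimum than the linear program used here. We also do not know whether the existential factor $3$ of Proposition~\ref{prop:exist} is optimal.

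\appendix

\section{Proof of the Numeric Inequality Used in Lemma~\ref{lem:price}}\label{app:num}

\begin{claim}
Let $k\ge4$, $s_3=\frac12$, and $s_4,\dots,s_k>0$. If $P\ge1+s_4+\dots+s_k$ and $P\ge N_2(k-1)+s_k$, then
\[
\Phi:=\frac P2+\frac49\sum_{j=4}^k\Big(\frac{s_{j-1}}{s_j}-\frac12\Big)+\frac{b(k)}3\ \ge\ \frac{k-2}2 .
\]
\end{claim}
\begin{proof}
From~\eqref{eq:N} and~\eqref{eq:b} we have $N_2(5)=2$, $N_2(6)=3$, $b(5)=\frac5{16}$, and $b(6)=\frac7{16}$.

\medskip\noindent\textbf{Case 1:} $k=4$. By the AM--GM inequality, $\Phi\ge\frac13+\frac{s_4}2+\frac2{9s_4}\ge\frac13+\frac23=1$.

\medskip\noindent\textbf{Case 2:} $k=5$. The first bound on $P$ gives
\[
\Phi\ \ge\ \frac{23}{144}+\Big(\frac{s_4}2+2\cdot\frac{s_5}4+2\cdot\frac{2s_4}{9s_5}+3\cdot\frac2{27s_4}\Big).
\]
The bracket is a sum of eight terms, counted with multiplicity, whose product is $3^{-13}$. By AM--GM it is at least $8\cdot3^{-13/8}>1.341>\frac{193}{144}$. Hence $\Phi>\frac32$.

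\medskip\noindent\textbf{Case 3:} $k\ge6$. Apply $u\ge1+\ln u$ to each ratio $s_{j-1}/s_j$. The logarithms telescope, so the sum in $\Phi$ is at least $\frac{k-3}2-\ln(2s_k)$. The function $\frac s2-\frac49\ln(2s)$ is smallest at $s=\frac89$, where it equals $\frac49(1-\ln\frac{16}9)>0.188>\frac3{16}$. With the second bound on $P$, we get
\[
\Phi\ \ge\ \frac{N_2(k-1)}2+\frac{2(k-3)}9+\frac3{16}+\frac{b(k)}3 .
\]
For $k=6$ the right side is $1+\frac23+\frac3{16}+\frac7{48}=2$. For $k=7$ it is at least $\frac32+\frac89+\frac3{16}>\frac52$. For $k\ge8$, inequality~\eqref{eq:N} gives $N_2(k-1)\ge\frac{2k-7}3$ and $b(k)\ge\frac{10k-41}{48}$. The right side is then at least $\frac{90k-278}{144}\ge\frac{k-2}2$.
\end{proof}

\section{Query Complexity of Maximizing $p$-Mean Welfare}\label{app:lower}

\begin{theorem}\label{thm:lower}
For every $\delta>0$ there exist $n$ and a finite $p_0<0$ with the following property. Suppose that a randomized algorithm $\alpha$-approximates the optimal $p$-mean welfare, with probability at least $\frac12$, on every instance with $n$ agents and an identical subadditive valuation. Then it needs $2^{\Omega(\sqrt m)}$ value and demand queries in each of the following cases:
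\begin{enumerate}
\item[(i)] $p\in[-\infty,p_0]$ and $\alpha=3-\delta$;
\item[(ii)] $p\le0$ and $\alpha=e^{2/e}-\delta$;
\item[(iii)] $p\le1$ and $\alpha=2-\delta$.
\end{enumerate}
\end{theorem}

We hide a random partition behind a fixed valuation. This is a standard approach to oracle lower bounds; see~\cite{DNS10} for value queries and~\cite{CFH26} for demand queries. Our fixed valuation has two parts. An additive part answers queries in which many goods are very cheap. Pairwise intersecting sets of value $2$, of the kind used for the integrality gap in~\cite{Fei09}, help answer the others.

Arrange $q^2$ goods in a $q\times q$ grid. For $i\in[q]$, the $i$th \emph{cross} is the union of row $i$ and column $i$. Any two crosses intersect, and each good lies in at most two crosses. Define
\[
\chi(S)=\one[S\ne\emptyset]+\one[S\text{ contains a cross}].
\]
This function is monotone and takes values in $\{1,2\}$ on nonempty sets, so it is subadditive.

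\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a small $\varepsilon\in(0,\frac12]$, a constant $c\in[\varepsilon,1]$, and $n=\lceil12/\varepsilon^2\rceil$. Let $q$ be a multiple of $n$, and set $m=q^2$ and $a=cn/m$. We take $q$ large enough that $a\le\varepsilon/2$ and $\varepsilon q\ge12n$. For a set $T$ of $m/n$ goods, define
\begin{align*}
v_0(S)&=\max\{\chi(S),\,a|S|\},\\
w_T(S)&=(1-\varepsilon)\big(\one[S\cap T\ne\emptyset]+\one[T\subseteq S]+a|S\cap T|\big).
\end{align*}
Both functions are monotone and subadditive, and $w_T\le3$. Choose a uniformly random partition $(T_1,\dots,T_n)$ into equal parts, and let $v=\max\{v_0,w_{T_1},\dots,w_{T_n}\}$. Then $v$ is monotone and subadditive, and its optimal $p$-mean welfare is at least $(1-\varepsilon)(2+c)$ for every $p$.

\begin{claim}\label{cl:hide}
Fix a set $S$ and prices $\pi$, and let $T$ be a uniformly random set of $m/n$ goods. With probability $1-e^{-\Omega(q)}$,
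\[
w_T(S)\le v_0(S)\qquad\text{and}\qquad\max_X\big(w_T(X)-\pi(X)\big)\le\mu:=\max_X\big(v_0(X)-\pi(X)\big).
\]
The implied constant depends only on $\varepsilon$.
\end{claim}
\begin{proof}
We use Chernoff--Hoeffding bounds, which remain valid for sampling without replacement~\cite{Hoe63}. If $Z$ is a fixed set with $a|Z|<3/\varepsilon$, then $\E[a|Z\cap T|]\le\varepsilon/4$. So, except with probability $e^{-\Omega(m)}$,
\begin{equation}\label{eq:small}
a|Z\cap T|\le\varepsilon/2 .
\end{equation}

The first inequality is clear if $S=\emptyset$ or $a|S|\ge3$. Otherwise apply~\eqref{eq:small} to $Z=S$. Since $a|T|=c>\varepsilon/2$, we get $T\not\subseteq S$, and so $w_T(S)\le(1-\varepsilon)(1+\varepsilon/2)\le1\le v_0(S)$.

For the second inequality we may assume $\pi\ge0$, because raising negative prices to zero changes both maxima by the same amount. As $\mu\ge0$, it suffices to consider nonempty sets $X\subseteq T$. Let $Z=\{g:\pi_g<(1-\varepsilon)a\}$. If $a|Z|\ge3/\varepsilon$, then $\mu\ge\varepsilon a|Z|\ge3$ and we are done. Otherwise we may assume~\eqref{eq:small}, which gives
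\begin{equation}\label{eq:surplus}
\sum_{g\in X}\big((1-\varepsilon)a-\pi_g\big)\le\varepsilon/2\qquad\text{for all }X\subseteq T .
\end{equation}

\noindent\textbf{Case 1:} $X\ne T$. Let $\pi_{\min}$ be the lowest price, so that $\mu\ge1-\pi_{\min}$. If $\pi_{\min}\le\varepsilon/2$, then~\eqref{eq:surplus} gives $w_T(X)-\pi(X)\le1-\varepsilon/2\le\mu$. Otherwise every term in~\eqref{eq:surplus} is negative. Keeping only one term gives $w_T(X)-\pi(X)\le1-\varepsilon+a-\pi_{\min}\le\mu$.

\medskip\noindent\textbf{Case 2:} $X=T$. By~\eqref{eq:surplus}, $w_T(T)-\pi(T)\le2-\varepsilon$. This is at most $\mu$ if some cross has price at most $\varepsilon$. Otherwise, summing over the $q$ crosses gives $\sum_g\min\{\pi_g,\varepsilon\}\ge\varepsilon q/2$. The part of this sum that lies in $T$ has mean at least $\varepsilon q/(2n)$. Except with probability $e^{-q/(16n)}$, we therefore have $\pi(T)\ge\varepsilon q/(4n)\ge3$, and $w_T(T)-\pi(T)\le0\le\mu$.
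\end{proof}

Fix an oracle for $v_0$, and let the oracle for $v$ give the same answer whenever that answer is correct for $v$. Since $v\ge v_0$, the two oracles agree on any query for which Claim~\ref{cl:hide} holds for all of $T_1,\dots,T_n$.

Consider an algorithm that makes at most $Q$ queries. Fix its random choices, run it on $v_0$, and append a value query for each of its $n$ output bundles. These queries do not depend on the hidden partition. By a union bound, with probability at least $1-n(Q+n)e^{-\Omega(q)}$, the run on $v$ produces the same output $\A$, and $v(A_i)=v_0(A_i)$ for all $i$. Unless $Q=2^{\Omega(\sqrt m)}$, there is thus a fixed partition for which this event has probability greater than $\frac12$ over the algorithm's choices.

It remains to bound the welfare of $\A$ under $v_0$. The numbers $z_i=a|A_i|$ have average $c$. At most one bundle contains a cross, and it has value $\max\{2,z_i\}$. Every other bundle has value at most $\max\{1,z_i\}$.
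\begin{enumerate}
\item[(i)] Take $c=1$. Some bundle without a cross has value at most $\frac n{n-1}$. Hence $\M_p(\A)\le n^{1/|p|}\frac n{n-1}$ for $p<0$, while the optimum is at least $3(1-\varepsilon)$.
\item[(ii)] Take $c=e-2$. Since $\ln\max\{1,z\}\le z/e$, we have $\M_p(\A)\le\M_0(\A)\le2^{1/n}e^{1-2/e}$ for $p\le0$, while the optimum is at least $e(1-\varepsilon)$.
\item[(iii)] Take $c=\varepsilon$. Then $\M_p(\A)\le\M_1(\A)\le1+\varepsilon+\frac1n$ for $p\le1$, while the optimum is at least $2(1-\varepsilon)$.
\end{enumerate}
In each case the ratio exceeds $\alpha$ once $\varepsilon$ is small enough and, in case (i), $|p_0|$ is large enough in terms of $n$.\qed

\section{Tightness Relative to the Configuration LP}\label{app:gap}

The \emph{configuration LP} for social welfare maximizes $\sum_Sx_Sv(S)$ over fractional packings with $\sum_Sx_S\le n$.

\begin{proposition}\label{prop:gap}
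If every good has value below $\tau$ and the configuration LP has value at least $4n\tau$, then some allocation gives every agent value at least $\tau$. The statement is false for every constant smaller than $4$.
\end{proposition}
\begin{proof}
The hypothesis gives $\Lambda_\tau([m])\ge2n\tau$. By Lemma~\ref{lem:pack}, there are at least $n-\frac14$ disjoint rich sets, and hence at least $n$.

For the second assertion, let $n\ge2$. Take the grid of Appendix~\ref{app:lower} with $q=2(n-1)$, together with a set $D$ of $2n-3$ further goods, and let $v(S)=\max\{\chi(S),|S\cap D|\}$. Every good has value $1$. Put weight $1$ on $D$ and weight $\frac12$ on each cross. This is feasible for the configuration LP and has value $(2n-3)+2(n-1)=4n-5$.

A bundle of value above $1$ contains a cross or two goods of $D$. An allocation therefore has at most $1+(n-2)<n$ such bundles. Taking $n$ large and $\tau$ slightly above $1$ completes the proof.
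\end{proof}

\end{document}
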